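\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Conjecture}{Conjecture}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Regular polygons and moments of convex curves]{Regular Polygons and the $p$th Moments of Inertia of Convex Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We minimize $\int_\Gamma|x|^p\dd s$ among all closed convex planar curves of given length, with no symmetry assumption. For $p=2$, Sachs and Hall showed that the minimizer is the equilateral triangle. We solve the problem for every $p>0$ outside the intervals $(1,3)$, $(5,7)$ and $(11,13)$. The optimal curves are regular polygons whose number of sides grows like $\sqrt p$, and every regular polygon occurs. We also prove that the \textit{needle} maximizes the weighted perimeter for every convex decreasing weight, and that for $0<p\leq2$ the minimum is attained by a possibly degenerate triangle.
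\end{abstract}

\section{Introduction}

In 1902 Hurwitz \cite{Hurwitz} proved that the circle has the largest moment of inertia $\int_\Gamma|x|^2\dd s$ among closed curves of given length with barycenter at the origin. Extensions to other powers of $|x|$ can be found in \cite{DKL}. The opposite problem becomes meaningful for convex curves, and its solution is not round. Sachs \cite{Sachs} showed that the smallest moment belongs to the equilateral triangle, and Hall \cite{Hall} gave a second proof. The first argument rests on explicit integration and the second on Fourier series, so both are tied to the exponent $2$. The analogous problem for convex surfaces, studied by Freitas, Laugesen and Liddell \cite{FLL}, is open.

Csat\'o, Giovagnoli and Roy \cite{CGR} recently posed the problem for general radial weights and proved that extremals exist in every dimension. In the plane they showed that the \textit{needle}, a segment centered at the origin and traversed twice, is optimal for the weights $|x|^p$ with $0<p\leq2$ and $|x|^{-\alpha}$ with $0<\alpha<1$. Their competitors must have two orthogonal axes of symmetry, or be assembled from quadrants of such curves. For $|x|^{-\alpha}$ they conjectured that this restriction is unnecessary.

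Polygons are known to appear in related problems. Lamboley and Novruzi \cite{LN} proved that a concavity property of the functional forces optimal convex sets to be locally polygonal. Bianchini and Henrot \cite{BH} described the optimal polygons for a combination of area and perimeter in an annulus. For the moments, as far as we know, the minimizer among all convex curves had not been identified for any positive exponent other than $2$.

To state our results, we call \textit{convex curve} the boundary $\Gamma$ of a compact convex set $K\subset\R^2$ with more than one point. If $K$ is a segment, then $\Gamma$ runs through it twice. We write $|\Gamma|$ for the length and set
$$
E_\phi(\Gamma):=\int_\Gamma\phi(|x|)\dd s,\qquad E_p(\Gamma):=\int_\Gamma|x|^p\dd s .
$$
We regard the needle as the regular $2$-gon. For the regular $N$-gon centered at the origin, the ratio $E_p(\Gamma)/|\Gamma|^{p+1}$ equals
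$$
c_{2,p}=\frac1{4^p(p+1)},\qquad
c_{N,p}=\frac{1}{(2N)^p\tan^{p+1}(\pi/N)}\int_0^{\pi/N}\frac{\dd t}{\cos^{p+2}t}\quad(N\geq3).
$$
Our main theorem shows that the equilateral triangle is one member of an infinite sequence of minimizers.

\begin{Theorem}\label{thm:main}
Let $p>0$ with $p\notin(1,3)\cup(5,7)\cup(11,13)$. Then every convex curve satisfies
\begin{equation}\label{eq:main}
E_p(\Gamma)\geq\Big(\min_{N\geq2}c_{N,p}\Big)|\Gamma|^{p+1}.
\end{equation}
If $p\neq1$, equality holds if and only if $\Gamma$ is a regular $N$-gon centered at the origin and $N$ attains the minimum. The optimal $N$ is
$$
2\ \text{ for }p\leq1,\quad 3\ \text{ for }3\leq p\leq5,\quad 4\ \text{ for }7\leq p\leq11,\quad 5\ \text{ for }13\leq p\leq18 .
$$
On $[13,\infty)$ the optimal $N$ increases with $p$ and takes every value $N\geq5$. Moreover $N/\sqrt p$ converges to a constant, approximately $1.19$, as $p\to\infty$.
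\end{Theorem}

The range $p\leq1$ is a special case of the next theorem.

\begin{Theorem}\label{thm:needle}
Let $\phi:(0,\infty)\to\R$ be convex, decreasing and integrable near $0$. Then every convex curve satisfies
\begin{equation}\label{eq:needle}
E_\phi(\Gamma)\leq4\int_0^{|\Gamma|/4}\phi(t)\dd t,
\end{equation}
with equality for the needle. If $\phi$ is strictly convex, there is no other case of equality.
\end{Theorem}

Taking $\phi(t)=-t^p$, $-\log t$ and $t^{-\alpha}$ removes the symmetry assumption from the corresponding inequalities of \cite{CGR} for $p\leq1$. In particular, the planar case of \cite[Conjecture 1]{CGR} follows. The case $\phi(t)=-t$ says that the mean distance from any point to $\Gamma$ is at least $|\Gamma|/8$. For the mean distance between two points of $\Gamma$, see \cite{Shen}.

For $p=2$ the triangle beats the needle, so Theorem \ref{thm:needle} cannot extend to all the weights of \cite{CGR}. For these weights the problem nevertheless reduces to triangles.

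\begin{Theorem}\label{thm:triangle}
Let $F:[0,\infty)\to\R$ be continuous, concave and increasing. Then the minimum of $\int_\Gamma F(|x|^2)\dd s$ among convex curves of given length is attained by a triangle or a segment. In particular this holds for $E_p$ with $0<p\leq2$.
\end{Theorem}

We do not determine the minimizers in the three intervals excluded from Theorem \ref{thm:main}. Each interval contains an exponent at which the best regular polygon changes, numerically $p\approx1.4$, $5.9$ and $11.6$. Remark \ref{rem:gap} shows where our method stops. We expect no exceptions.

\begin{Conjecture}
Inequality \eqref{eq:main} holds for every $p>0$.
\end{Conjecture}

Let us describe the proofs and the origin of their ingredients. For Theorem \ref{thm:triangle} we flex a polygon with its side lengths fixed. The key sign comes from the stress matrix argument that Connelly \cite{Connelly} used for the rigidity of convex polygons. Theorem \ref{thm:needle} then follows from an inequality for triangles and from majorization, a tool brought to this problem in \cite{CGR}. The inequality for triangles uses chords that halve the perimeter, which were studied in \cite{DEGKR}.

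For $p\geq3$ we cut the curve into arcs on which $|x|$ is monotone and straighten each arc. Estimating the arcs separately would allow an odd number of half-sides and would not be sharp. We therefore first match the local minima and maxima of $|x|$, using the pairing familiar from persistent homology \cite{ELZ}. This leaves the problem of partitioning the angle $\pi$ so as to maximize $\sum g(\theta_i)$, for one explicit function $g$. We solve it by a phase plane analysis and a few evaluations of elementary functions.

\subsection{Notation.}
The words increasing and decreasing are meant in the weak sense. $B_r$ is the closed disk of radius $r$ centered at the origin.

We use three standard facts. First, the perimeter of convex sets is monotone under inclusion. Second, $E_\phi$ is continuous under Hausdorff convergence when $\phi$ is continuous on $[0,\infty)$; see \cite{CG} for smooth $\phi$, and approximate uniformly. Third, if $0\notin K$, then translating the point of $K$ nearest to the origin to the origin strictly decreases $|x|$ on $K$. In all our problems we may therefore assume $0\in K$, and minimizers exist by Blaschke's selection theorem.

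\section{Triangles and the needle}

\subsection{Reduction to triangles via flexing}

When the side lengths of a polygon are fixed, $|x|^2$ depends affinely on the squared distances of the vertices from the origin. This allows us to linearize a concave energy.

\begin{proof}[Proof of Theorem \ref{thm:triangle}]
By uniform approximation we may assume that $F$ is smooth with $F'>0$ and $F''<0$. Since polygons are dense, it suffices to show that a minimizer among convex polygons of given length, with a given upper bound on the number of vertices, has at most three vertices. Suppose it has $n\geq4$ vertices $P=(P_1,\dots,P_n)$, in cyclic order. Let $l_i=|P_{i+1}-P_i|$. On the $i$th side,
$$
|(1-\lambda)P_i+\lambda P_{i+1}|^2=(1-\lambda)|P_i|^2+\lambda|P_{i+1}|^2-\lambda(1-\lambda)l_i^2 .
$$
We bound $F$ by its tangent lines and integrate. This gives numbers $m_i>0$ such that every polygon $P'$ with the same side lengths satisfies
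\begin{equation}\label{eq:tangent}
\int_{P'}F(|x|^2)\dd s-\int_PF(|x|^2)\dd s\leq\sum_im_i\big(|P_i'|^2-|P_i|^2\big).
\end{equation}
The inequality is strict unless $|P'_i|=|P_i|$ for all $i$.

Polygons near $P$ are convex, so $P$ locally minimizes $\sum m_i|P_i|^2$ for fixed side lengths. Translations give $\sum m_iP_i=0$, so the origin is an interior point. With $m=\sum m_i$, it follows that $P$ also locally minimizes
$$
J(P):=\min_{c\in\R^2}\sum_im_i|P_i-c|^2=\frac1m\sum_{i<j}m_im_j|P_i-P_j|^2 .
$$
Consecutive sides are not parallel, so the gradients of the constraints are independent. Hence there are multipliers $\omega_i$ such that $P$ is a critical point of
\begin{equation}\label{eq:stress}
\sum_i\omega_i|P_{i+1}-P_i|^2-J(P)=:\sum_{i,j}\Omega_{ij}\,P_i\cdot P_j .
\end{equation}
The symmetric matrix $\Omega$ has zero row sums, and $\Omega_{ij}=m_im_j/m>0$ for distinct nonadjacent $i,j$. By criticality, $\sum_j\Omega_{ij}A(P_j)=0$ for every $i$ and every affine function $A$.

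First let $A$ vanish at $P_1,P_2$ and be positive at the other vertices. The row $i=2$ gives $\Omega_{23}<0$. Next let $A$ vanish at $P_1,P_4$ and be positive at $P_2,P_3$. It is negative at the remaining vertices, if there are any, so the rows $i=2,3$ give
$$
\Omega_{22}A(P_2)\geq|\Omega_{23}|A(P_3),\qquad\Omega_{33}A(P_3)\geq|\Omega_{23}|A(P_2).
$$
Thus the block $(\Omega_{ij})_{i,j\in\{2,3\}}$ is positive semidefinite.

Now move $P_2$ and $P_3$ slightly, keeping the other vertices and all side lengths fixed and changing $|P_1-P_3|$. The quadratic form \eqref{eq:stress} does not decrease, so the new polygon $P'$ has $J(P')\leq J(P)$. Translate it so that $\sum m_iP_i'=0$. Then \eqref{eq:tangent} and minimality force $|P_i'|=|P_i|$ for all $i$. The nondegenerate triangles $0P_iP_{i+1}$ thus keep their side lengths, and $P'$ is a rotation of $P$. This contradicts the change of $|P_1-P_3|$.
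\end{proof}

\subsection{Minimizing $E_1$}

We treat triangles without a short side by a second variation, and the others by a direct estimate.

\begin{Lemma}\label{lm:E1}
Every convex curve satisfies $E_1(\Gamma)\geq|\Gamma|^2/8$.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be a minimizer with $|\Gamma|=2$, and suppose $E_1(\Gamma)<1/2$. Segments have $E_1\geq1/2$. By Theorem \ref{thm:triangle} we may therefore assume that $\Gamma$ is a triangle $ABC$ with sides $a\geq b\geq c$ and area $\mathcal A>0$.

\smallskip
\textit{Step 1: $c\leq1/2$.} Let $S$ be the reflection in the line through the origin of angle $\varphi$. For a unit vector $v$ of angle $\vartheta$,
$$
|e^{tS}v|=1+t\kappa+t^2(1-\kappa^2/2)+O(t^3),\qquad\kappa=\cos2(\vartheta-\varphi).
$$
So for unit vectors $v,v'$ forming an angle $\psi$, the mean of $|e^{tS}v||e^{tS}v'|$ over $\varphi$ is $1+t^2(2-\sin^2\psi)+O(t^3)$. By minimality and scaling, $E_1(e^{tS}\Gamma)\geq\frac14E_1(\Gamma)|e^{tS}\Gamma|^2$. Average this over $\varphi$ and compare the coefficients of $t^2$. If $h$ denotes the distance from the origin to the tangent line, and $\psi(s,s')$ the angle between two tangents, we obtain
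$$
\int_\Gamma\frac{h^2}{|x|}\dd s\leq\frac{E_1(\Gamma)}4\iint\sin^2\psi(s,s')\dd s\dd s'=\frac{4\mathcal A^2E_1(\Gamma)}{abc}.
$$
By the Cauchy--Schwarz inequality, the left side is at least $(\int h\dd s)^2/E_1(\Gamma)\geq4\mathcal A^2/E_1(\Gamma)$. Hence $abc\leq E_1(\Gamma)^2<1/4$. On the other hand, $a\geq b\geq c$ gives $abc\geq2c^2(1-c)$, which exceeds $1/4$ for $1/2<c\leq2/3$. Thus $c\leq1/2$.

\smallskip
\textit{Step 2.} Put $\alpha=1-a$, $\beta=1-b$ and $\gamma=1-c\geq1/2$, so that $\alpha+\beta=c$. Let $2\omega$ be the angle at $C$ and $T=\tan\omega$, so that $T^2=\alpha\beta/\gamma$. For an arc-length parametrization $x(s)$,
$$
E_1(\Gamma)\geq\int_0^1|x(s)-x(s+1)|\dd s .
$$
There are two kinds of chords in this integral.

Those joining $CA$ to $CB$ have endpoints at distances $(1\pm u)/2$ from $C$, where $-(1-2\alpha)\leq u\leq1-2\beta$. Their length is $\cos\omega\sqrt{u^2+T^2}$, and $|\mathrm{d}s|=|\mathrm{d}u|/2$.

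The others join $AB$ to the two segments starting at $C$, of length $\alpha$ on $CA$ and $\beta$ on $CB$. Projecting them on the bisector at $C$ shows that they contribute at least
$$
\tfrac12\cos\omega\,\big(c(a+b)-\alpha^2-\beta^2\big)=\cos\omega\,(c-c^2+\alpha\beta).
$$
Since $\frac12\int|u|\dd u=\frac12-c+c^2-2\alpha\beta$, we arrive at
\begin{equation}\label{eq:halving}
E_1(\Gamma)\geq\cos\omega\Big[\frac12-\gamma T^2+\frac{T^2}2\big(\Xi(v_1)+\Xi(v_2)\big)\Big],
\end{equation}
where $\Xi(v)=\int_0^v(\sqrt{1+t^2}-t)\dd t$, $v_1=(1-2\alpha)/T$ and $v_2=(1-2\beta)/T$.

From $\alpha\beta\leq(1-\gamma)^2/4$ we get
$$
v_1v_2=4\gamma+\frac{\gamma(2\gamma-1)}{\alpha\beta}\geq\bar v^2,\qquad\bar v:=\frac{2\gamma^{3/2}}{1-\gamma}\geq\sqrt2 .
$$
The function $v\,\Xi'(v)$ is positive and increasing, so $\Xi$ is convex and increasing in $\log v$. Hence $\Xi(v_1)+\Xi(v_2)\geq2\Xi(\bar v)$. Moreover $\Xi(\bar v)-\gamma$ increases with $\gamma$, because $\bar v\,\Xi'(\bar v)\geq\sqrt6-2$ and $\frac{\mathrm d}{\mathrm d\gamma}\log\bar v\geq3$. At $\gamma=1/2$ its value is $0.297\ldots>1/4$. Therefore \eqref{eq:halving} gives $E_1(\Gamma)\geq\frac12\cos\omega\,(1+T^2/2)\geq\frac12$, a contradiction.
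\end{proof}

\subsection{Convex weights via majorization}

\begin{proof}[Proof of Theorem \ref{thm:needle}]
We begin with $\phi(t)=(\rho-t)_+$, where $\rho>0$. We may assume that $\Gamma\cap B_\rho$ has more than one point. The boundary $\Gamma'$ of its convex hull lies in $B_\rho$, contains $\Gamma\cap B_\rho$, and has $|\Gamma'|\leq|\Gamma|$. By Lemma \ref{lm:E1},
\begin{equation}\label{eq:major}
\int_\Gamma(\rho-|x|)_+\dd s\leq\int_{\Gamma'}(\rho-|x|)\dd s\leq4\int_0^{|\Gamma'|/4}(\rho-t)\dd t\leq4\int_0^{|\Gamma|/4}(\rho-t)_+\dd t .
\end{equation}
For general $\phi$, choose $R>|\Gamma|$ with $\Gamma\subset B_R$. On $(0,R]$ we can write $\phi(t)=\phi(R)+\int(\rho-t)_+\dd\nu(\rho)$, where $\nu$ is a nonnegative measure on $(0,R]$. Integrating \eqref{eq:major} proves \eqref{eq:needle}.

If $\phi$ is strictly convex, then $\nu$ has full support, and equality in \eqref{eq:needle} forces equality in \eqref{eq:major} for all $\rho\leq R$. Differentiating in $\rho$, we see that $\Gamma$ has length $4\rho$ in $B_\rho$ for $\rho\leq|\Gamma|/4$. In particular $0\in\Gamma$. A nondegenerate convex curve through the origin has length $(2+o(1))\rho$ in $B_\rho$ as $\rho\to0$. So $\Gamma$ is a segment. It lies in $B_{|\Gamma|/4}$, and hence it is the needle.
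\end{proof}

\section{Optimality of regular polygons}

Throughout this section $p\geq3$.

\subsection{Reduction to a partition problem}

We absorb the length constraint in the weight
$$
w(r):=1-\frac{r^p-1}p .
$$
It satisfies $rw(r)\leq1$, with equality only at $r=1$. For an arc or curve of length $L$, let $\bar r=(E_p/L)^{1/p}$ be its mean radius. Then
\begin{equation}\label{eq:scale}
E_w=\frac L{\bar r}\cdot\bar r\,w(\bar r)\leq\frac L{\bar r},
\end{equation}
and $L/\bar r$ is invariant under scaling.

For $0<h<R$, the \textit{half-side} $(h,R)$ is the segment from $(h,0)$ to $(h,\sqrt{R^2-h^2})$. It subtends the angle $\theta(h,R)=\arccos(h/R)$ at the origin, and its ratio $L/\bar r$ equals
$$
g(\theta):=\Big(\frac{\tan^{p+1}\theta}{I(\theta)}\Big)^{1/p},\qquad I(\theta):=\int_0^\theta\sec^{p+2}t\dd t .
$$
The function $g$ extends continuously to $[0,\pi/2]$, it satisfies $g(\theta)=\theta+O(\theta^3)$, and
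\begin{equation}\label{eq:cN}
c_{N,p}=\big(2Ng(\pi/N)\big)^{-p}.
\end{equation}
Let $\Psi(h,R)$ be the energy $E_w$ of the half-side minus its angle. By \eqref{eq:scale},
\begin{equation}\label{eq:Psi}
\Psi(h,R)\leq g(\theta)-\theta,\qquad\theta=\theta(h,R).
\end{equation}
The next lemma compares a polygon with a collection of half-sides, each of which is counted twice.

\begin{Lemma}\label{lm:pairing}
Let $\Gamma$ be a convex polygon with the origin in its interior. There are finitely many intervals $[h_i,R_i]$, all contained in $[h_1,R_1]=[\min_\Gamma|x|,\max_\Gamma|x|]$, such that
\begin{equation}\label{eq:pairing}
\sum_i\theta(h_i,R_i)\leq\pi,\qquad E_w(\Gamma)\leq2\pi+2\sum_i\Psi(h_i,R_i).
\end{equation}
Moreover, if $a<b$ and $N$ of these intervals contain $[a,b]$, then there are $2N$ points in cyclic order on $\Gamma$ at which alternately $|x|\leq a$ and $|x|\geq b$.
\end{Lemma}

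\begin{proof}
For $0<h<r$ define
$$
\chi(h,r)=\frac h{r\sqrt{r^2-h^2}},\qquad\psi(h,r)=\frac{rw(r)}{\sqrt{r^2-h^2}}-\chi(h,r).
$$
Then $\theta(h,R)=\int_h^R\chi(h,r)\dd r$ and $\Psi(h,R)=\int_h^R\psi(h,r)\dd r$. Since $hw(r)\leq1$,
\begin{equation}\label{eq:signs}
\partial_h\chi>0,\qquad\partial_h\psi=\frac{r\,(hw(r)-1)}{(r^2-h^2)^{3/2}}\leq0 .
\end{equation}

\textit{Step 1: Straightening.} Cut $\Gamma$ at the local extrema of $|x|$. Let $v$ be the tangential component of $x$. Because the origin is an interior point, $v$ jumps down at every vertex. Hence each local minimum is the foot of a perpendicular from the origin to a side.

Follow an arc from a local minimum $h$ to a neighboring local maximum $R$. Here $v\geq0$, so the distance $h(r)=\sqrt{r^2-v^2}$ of the tangent line from the origin increases with $r=|x|$, starting from $h$. The arc subtends the angle $\int_h^R\chi(h(r),r)\dd r$, and its energy minus its angle is $\int_h^R\psi(h(r),r)\dd r$. Summing over the arcs and using \eqref{eq:signs}, we get
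\begin{equation}\label{eq:arcs}
\sum\theta(h,R)\leq2\pi,\qquad E_w(\Gamma)-2\pi\leq\sum\Psi(h,R).
\end{equation}
The sums run over neighboring entries in the cyclic list of local extreme values.

\smallskip
\textit{Step 2: Pairing.} If the list has more than two entries, choose neighbors $h<R$ with the smallest ratio $R/h$. They belong to a string $R',h,R,h'$ with $R'\geq R$ and $h'\leq h$. Integrating \eqref{eq:signs} over $[h',h]\times[R,R']$ gives
$$
\Psi(h,R')+\Psi(h,R)+\Psi(h',R)\leq\Psi(h',R')+2\Psi(h,R),
$$
and the reverse inequality for $\theta$. We delete $h$ and $R$ from the list and record the interval $[h,R]$. Then \eqref{eq:arcs} remains true, provided each recorded interval is counted twice. We repeat this until two entries are left. They are the minimum and the maximum of $|x|$, they are neighbors on both sides, and we record them as $[h_1,R_1]$. This proves \eqref{eq:pairing}.

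Finally, call an entry low if it is at most $a$ and high if it is at least $b$. Count the changes between low and high around the list. Undoing a deletion never decreases this number, and it adds two when $[h,R]\supset[a,b]$. The last assertion follows.
\end{proof}

Let $\mathcal S$ be the set of decreasing sequences in $[0,\pi/2]$ with sum at most $\pi$. In view of \eqref{eq:Psi} and \eqref{eq:pairing}, we want to maximize
$$
\mathcal G(\theta_1,\theta_2,\dots):=\sum_i\big(g(\theta_i)-\theta_i\big)\quad\text{on }\mathcal S .
$$
The set $\mathcal S$ is compact under termwise convergence. Since $\theta_i\leq\pi/i$ and $g(\theta)-\theta=O(\theta^3)$, the function $\mathcal G$ is continuous on it. So maximizers exist.

\begin{Theorem}\label{thm:partition}
If $p\in[3,5]\cup[7,11]\cup[13,\infty)$, then every maximizer of $\mathcal G$ consists of $N\geq3$ entries equal to $\pi/N$, followed by zeros.
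\end{Theorem}

We prove this in the next two subsections.

\subsection{The shape of the function $g$}

We use the variables
$$
\mu=\frac1{p+1},\qquad S=\sin^2\theta,\qquad\ell=\log\sec\theta,\qquad\tau=(p+1)\ell .
$$
A prime denotes $\mathrm d/\mathrm d\theta$ and a dot denotes $\mathrm d/\mathrm d\tau$. Further we put $f=\log(g/\theta)$ and
$$
y=\frac{\tan\theta\sec^p\theta}{I(\theta)}=:1+pz,\qquad\zeta=1-\frac zS,\qquad Q=\frac{(p+1)z\zeta}{1-z}.
$$
Logarithmic differentiation gives
\begin{equation}\label{eq:riccati}
z'=\frac{(1+pz)(S-z)}{\sin\theta\cos\theta},\qquad\frac{g'}g=\frac{1-z}{\sin\theta\cos\theta},\qquad\frac{g''}{g'}=(1-Q)\tan\theta .
\end{equation}
Near $0$ we have $z=\frac13S+\frac{2(p+3)}{45}S^2+O(S^3)$. The first equation then implies $0<z<S$ on $(0,\pi/2)$, so that $0<\zeta<1$ and $Q>0$. Since $g=y^{1/p}\sin\theta$, we also have
\begin{equation}\label{eq:gprime}
g'=y^{1/p}\,\frac{p+1-y}{p\cos\theta}>0 .
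\end{equation}
Finally, the first equation of \eqref{eq:riccati} is transformed into the autonomous system
\begin{equation}\label{eq:system}
\begin{aligned}
\dot\zeta&=\zeta(1-\zeta)\Big(\frac{2-3\zeta}Q-1-2\mu\Big),\\
\dot Q&=(\zeta+\mu Q)(\zeta+Q)+(1-\zeta)\big(2-3\zeta-(1+2\mu)Q\big).
\end{aligned}
\end{equation}

\begin{Lemma}\label{lm:shape}
There are angles $0<\theta_c<\theta_*<\theta_0<\pi/2$, with $\tau(\theta_c)\leq7/3$ and $\tau(\theta_0)\leq7$, for which the following statements hold.
\begin{itemize}
\item[(i)] $g''>0$ on $(0,\theta_c)$, $g''<0$ on $(\theta_c,\pi/2)$, and $g'(0)=g'(\theta_0)=1$. The function $f$ is strictly increasing up to $\theta_*$ and strictly decreasing afterwards.
\item[(ii)] $0<\dot Q<0.54$ on $(0,\theta_0]$.
\item[(iii)] If $0<\eps<\theta_c<\theta$ and $g'(\eps)=g'(\theta)$, then $Q(\theta)-1\leq1.1\,(1-Q(\eps))$.
\item[(iv)] For fixed $\theta\in(0,\pi/2)$, both $g'/g$ and $g'$ are strictly decreasing in $p$. In particular $\theta_0$ decreases with $p$.
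\end{itemize}
\end{Lemma}

\begin{proof}
\textit{Step 1: Two bounds for $\dot Q$.} The right side of the equation for $\dot Q$ is a convex quadratic polynomial in $\zeta$. Minimizing over $\zeta$ and using $\mu\leq1/4$, we find
\begin{equation}\label{eq:lower}
\dot Q\geq\frac{7+4Q-4Q^2+\mu Q\big((4-9\mu)Q-2\big)}{16}\geq\frac37+\frac{Q(1-Q)}4 .
\end{equation}
The last expression is positive for $0\leq Q\leq1.9$.

For an upper bound, let $c=(1+3\mu)/6$. We claim that
\begin{equation}\label{eq:barrier}
\tfrac23-\tfrac13Q<\zeta<\tfrac23-cQ .
\end{equation}
This holds for small $\theta$, where $\zeta=\frac23-\frac{1+2\mu}5Q+O(Q^2)$. On the lower line, \eqref{eq:system} gives
$$
\dot Q=\tfrac29(1+Q)(2-Q),\qquad\dot\zeta+\tfrac13\dot Q=\big(\tfrac23-2\mu\big)\zeta(1-\zeta)>0 .
$$
On the upper line it gives
\begin{align*}
\dot Q&=\tfrac29(1+Q)(2-Q)+\tfrac1{18}(1-3\mu)(1+3\mu Q)Q,\\
\dot\zeta+c\dot Q&=-\big(\tfrac13-\mu\big)\Big(\tfrac19-\tfrac c3Q+\tfrac{c(1-c)}2Q^2\Big)<0,
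\end{align*}
the last quadratic having negative discriminant. So the trajectory meets neither line, and \eqref{eq:barrier} follows. Convexity in $\zeta$ and the inequality $(1-3\mu)(1+6\mu)\leq9/8$ now give
\begin{equation}\label{eq:upper}
\dot Q\leq M(Q):=\tfrac29(1+Q)(2-Q)+\tfrac1{16}Q<0.54\qquad\text{whenever }Q\leq2 .
\end{equation}

\textit{Step 2: Proof of (i)--(iii).} By \eqref{eq:lower}, $Q$ increases from $0$, crosses $1$ exactly once, at an angle $\theta_c$ with $\tau(\theta_c)\leq7/3$, and never falls back through a level below $1.9$. This gives the signs of $g''$.

The function $B=(p+1)\log g'$ satisfies $\dot B=1-Q$, and it vanishes at $\theta=0$. Therefore
$$
B(\theta_c)=\int_0^1\frac{1-Q}{\dot Q}\dd Q\leq\frac76 .
$$
By \eqref{eq:lower}, $Q$ goes from $1$ to $3/2$ in a $\tau$-interval of length less than $7/3$, and afterwards $\dot B\leq-1/2$. Hence $B$ has a unique positive zero $\theta_0$, and $\tau(\theta_0)\leq7$. The function $\theta g'-g$ vanishes at $0$, increases up to $\theta_c$, then decreases, and is negative at $\theta_0$. This proves (i).

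If $Q$ reached $1.9$ in $(0,\theta_0]$, then \eqref{eq:upper} and the Cauchy--Schwarz inequality would give
$$
B(\theta_c)\geq\int_0^{0.9}\frac{v\dd v}{M(1+v)}\geq\frac{\big(\int_0^{0.9}v\dd v\big)^2}{\int_0^{0.9}vM(1+v)\dd v}=1.26\ldots>\frac76 .
$$
So $Q<1.9$ there, and (ii) follows.

In (iii) we have $\theta<\theta_0$. Since $M\leq73/144$ on $[1,2]$,
$$
\frac{(Q(\theta)-1)^2}{2\cdot73/144}\leq B(\theta_c)-B(\theta)=B(\theta_c)-B(\eps)\leq\frac{(1-Q(\eps))^2}{2\cdot3/7}.
$$
This proves (iii), because $\frac{73}{144}\cdot\frac73<1.1^2$.

\smallskip
\textit{Step 3: Proof of (iv).} By its expansion at $0$ and comparison in the first equation of \eqref{eq:riccati}, $z$ is strictly increasing in $p$. So $g'/g$ is strictly decreasing in $p$. The function $g=L/\bar r$ decreases with $p$ by H\"older's inequality, and hence so does $g'$.
\end{proof}

The next lemma will show that, once there are many angles, it pays to divide them into one more equal part.

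\begin{Lemma}\label{lm:fivesixths}
If $\theta_0\leq\pi/5$, then $f(\theta)>f(\theta_0)$ for $\frac56\theta_0\leq\theta<\theta_0$.
\end{Lemma}

\begin{proof}
Put $\sigma=(p+\frac32)\ell$ and
$$
A(\sigma)=\int_0^1e^{\sigma u^2}\dd u=\sum_{j\geq0}\frac{\sigma^j}{j!\,(2j+1)},\qquad H(\sigma)=\tfrac23\sigma-\log A(\sigma).
$$
We have $\tan\theta=e^{\ell/2}\sqrt{2\sinh\ell}$ and $I=\int_0^\ell e^{(p+3/2)\lambda}(2\sinh\lambda)^{-1/2}\dd\lambda$. Since $\sinh\lambda/\lambda$ increases,
\begin{equation}\label{eq:dawson}
\frac\ell{\sinh\ell}\leq\frac{e^{\ell/2}I}{A(\sigma)\tan\theta}\leq\Big(\frac\ell{\sinh\ell}\Big)^{1/2}.
\end{equation}
Let $\varphi_1<\varphi_2$ be the angles at which $\sigma$ equals $\sigma_1=2.94$ and $\sigma_2=13/3$. Let $\ell_1,\ell_2$ be the corresponding values of $\ell$. The series gives $A(\sigma_1)=4.0671\ldots$ and $A(\sigma_2)=10.4429\ldots$, so that
$$
e^{\sigma_2}/A(\sigma_2)<7.3,\qquad H(\sigma_1)-H(\sigma_2)>0.014 .
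$$

\textit{Step 1: $\varphi_2<\theta_0$ if $p\geq16$.} In this step $\ell=\ell_2<1/4$. By \eqref{eq:dawson},
$$
y\leq\bar y:=7.3\,\frac{1-e^{-2\ell}}{2\ell},\qquad\text{and}\qquad\bar y\geq7.3\,e^{-\ell}.
$$
The right side of \eqref{eq:gprime} decreases in $y\geq1$, so we may replace $y$ by $\bar y$ to bound $g'$ from below. Next,
$$
\ell\,(p+1-\bar y)=\tfrac{41}{60}-\tfrac\ell2+3.65\,e^{-2\ell}\geq\tfrac{13}3e^{-1.8\ell}.
$$
Indeed, the middle expression multiplied by $e^{1.8\ell}$ is convex on $[0,1/4]$, with value $13/3$ and derivative $0$ at $\ell=0$. Write $p\ell=\frac{13}3(1-u)$ with $u=9\ell/26$, and use $-\log(1-u)\geq2u/(2-u)$. We obtain
$$
p\log g'(\varphi_2)\geq\log7.3-\ell-0.8\,p\ell-p\log(1-u)\geq0.021-0.08\,\ell>0 .
$$
Thus $\varphi_2<\theta_0$.

For $p=16$ we have $\ell_2>0.247$, whereas $\ell(\pi/5)<0.212$. By Lemma \ref{lm:shape} (iv), our hypothesis therefore forces $p>16$. Consequently $\varphi_2<\theta_0\leq\pi/5$ and $\ell_2<0.212$.

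\smallskip
\textit{Step 2: $f(\varphi_1)>f(\varphi_2)$.} With $b_j=\sum_{n\geq1}(\pi n)^{-2j}$, the classical expansions read
$$
\csc^2\theta-\frac{\cot\theta}\theta=\frac23+\sum_{j\geq1}4(j+1)b_{j+1}\theta^{2j},\qquad\ell=\sum_{j\geq1}\frac{4^j-1}jb_j\theta^{2j}.
$$
We compare coefficients, using $b_1=1/6$, $b_2=1/90$ and $b_{j+1}\leq b_j/\pi^2$. This gives
$$
\frac{\mathrm d}{\mathrm d\ell}\log\frac{\tan\theta}\theta=\csc^2\theta-\frac{\cot\theta}\theta\leq\frac23+\frac8{45}\ell .
$$
Now $pf=p\log(\tan\theta/\theta)-\log(I/\tan\theta)$. We integrate the last inequality and apply \eqref{eq:dawson}, together with $\frac2{13}\ell^2\leq\log(\sinh\ell/\ell)\leq\frac16\ell^2$ for $\ell\leq1$. The result is
\begin{align*}
p\big(f(\varphi_1)-f(\varphi_2)\big)&\geq H(\sigma_1)-H(\sigma_2)+(\ell_2-\ell_1)\Big(\frac12-\frac4{45}(\sigma_1+\sigma_2)\Big)\\
&\qquad+\frac2{15}(\ell_2^2-\ell_1^2)-\frac{\ell_2^2}6+\frac{\ell_1^2}{13}\\
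&\geq0.014-0.0472\,\ell_2-0.06\,\ell_2^2>0,
\end{align*}
where we used $\ell_1/\ell_2=\sigma_1/\sigma_2=0.6784\ldots$

\smallskip
\textit{Step 3.} The Taylor coefficients of $\ell$ are nonnegative, so $\ell(\frac56\theta)/\ell(\theta)$ is decreasing. At $\theta=\pi/5$ it equals $0.6787\ldots>\ell_1/\ell_2$. Hence $\varphi_1\leq\frac56\varphi_2<\frac56\theta_0$. By Step 2 and Lemma \ref{lm:shape} (i), we have $\varphi_2>\theta_*$ and $f(\varphi_1)>f(\varphi_2)>f(\theta_0)$. The same lemma then gives $f>f(\theta_0)$ on $[\varphi_1,\theta_0)$.
\end{proof}

\subsection{Solving the partition problem}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
\textit{Step 1: The form of a maximizer.} By Lemma \ref{lm:shape} (i), $g(\theta)-\theta$ is positive on $(0,\theta_0]$ and strictly decreasing on $[\theta_0,\pi/2]$. Hence all entries of a maximizer are at most $\theta_0$. Their sum is $\pi$, since otherwise we could add a small entry. By strict convexity, at most one entry lies in $(0,\theta_c)$. Moreover $g'$ takes the same value at all positive entries, so the entries in $[\theta_c,\theta_0]$ are equal.

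If the theorem fails, a maximizer therefore consists of $k$ entries $\theta$ and one entry $\eps$, where
\begin{equation}\label{eq:exceptional}
0<\eps<\theta_c<\theta<\theta_0,\qquad k\theta+\eps=\pi,\qquad g'(\eps)=g'(\theta)>1 .
\end{equation}
Clearly $k\geq2$. The second order condition $g''(\eps)+g''(\theta)/k\leq0$ reads, by \eqref{eq:riccati},
\begin{equation}\label{eq:second}
k\,(1-Q(\eps))\tan\eps\leq(Q(\theta)-1)\tan\theta .
\end{equation}
With Lemma \ref{lm:shape} (iii) this yields
\begin{equation}\label{eq:fold}
k\tan\eps\leq1.1\tan\theta .
\end{equation}

\textit{Step 2: The case $k\geq5$.} Here $\theta<\pi/5$, which implies $\tan^2\theta\leq2.5\,\ell(\theta)$. By \eqref{eq:fold},
$$
\tau(\eps)\leq\tfrac{p+1}2\tan^2\eps\leq0.061\,\tau(\theta)<0.43 .
$$
On $(0,\eps]$, Lemma \ref{lm:shape} (ii) and $S\leq2\ell$ give
$$
\big((1-Q)\tan\big)'=\big(1-Q-(p+1)S\dot Q\big)\sec^2\geq(1-1.62\,\tau)\sec^2>0 .
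$$
For $t\in[0,\eps]$ define $\vartheta(t)\in[\theta,\theta_0]$ by $g'(\vartheta(t))=g'(t)$. Then $\vartheta$ is decreasing, and
$$
-\vartheta'(t)=\frac{(1-Q(t))\tan t}{(Q(\vartheta(t))-1)\tan\vartheta(t)} .
$$
The numerator increases with $t$, and the denominator decreases by Lemma \ref{lm:shape} (ii). So \eqref{eq:second} gives $-\vartheta'\leq1/k$ on the whole interval. Thus the mean
$$
m(t)=\frac{k\vartheta(t)+t}{k+1}
$$
increases from $k\theta_0/(k+1)$ to $\pi/(k+1)$. In particular $\theta_0\leq\pi/k\leq\pi/5$.

Consider $\Delta(t)=(k+1)g(m(t))-kg(\vartheta(t))-g(t)$. Since $t<m(t)<\vartheta(t)$,
$$
\Delta'(t)=(k+1)\,m'(t)\big(g'(m(t))-g'(t)\big)\geq0 .
$$
By Lemma \ref{lm:fivesixths}, $\Delta(0)=k\theta_0\big(e^{f(m(0))}-e^{f(\theta_0)}\big)>0$. Hence $\Delta(\eps)>0$. This means that $k+1$ equal angles give a larger value of $\mathcal G$, a contradiction.

\smallskip
\textit{Step 3: The cases $k=2,3,4$.} We now write $g_p$ and $y_p$ to show the exponent. Integration by parts gives
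$$
\frac{p+1}{y_p}=1+\frac{p\cos^2\theta}{y_{p-2}},\qquad y_0=1,\qquad y_{-1}=\frac{\sin\theta}{\operatorname{arsinh}(\tan\theta)} .
$$
Together with \eqref{eq:gprime}, this expresses $g_p'$ by elementary functions for integer $p$. The following values are accurate to within $2\cdot10^{-4}$.
$$
\begin{array}{c|ccc}
k&2&3&4\\ \hline
p_1,\ p_2&3,\ 5&7,\ 9&13,\ 15\\
\alpha_1,\ \alpha_2,\ \alpha_3&65^\circ,\,68^\circ,\,72^\circ&51.5^\circ,\,53^\circ,\,55^\circ&41.5^\circ,\,42.25^\circ,\,43^\circ\\ \hline
g'_{p_2}(\alpha_1)&0.8915&0.9676&0.9859\\
g'_{p_1}(\alpha_3)&0.9433&0.9882&0.9972\\ \hline
g'_{p_1}(\alpha_1)&1.1692&1.0482&1.0147\\
g'_{p_2}(\pi-k\alpha_2)&1.1855&1.0594&1.0174\\ \hline
g'_{p_1}(\alpha_2)&1.0875&1.0244&1.0062\\
g'_{p_2}(\pi-k\alpha_3)&1.1586&1.0324&1.0095
\end{array}
$$
In each column $k\tan(\pi-k\alpha_1)>1.1\tan\alpha_1$, so \eqref{eq:fold} implies $\theta>\alpha_1$. For every exponent at which $g'$ is evaluated in this step, $\tau(\alpha_1)>7/3$. Hence that derivative is decreasing on $[\alpha_1,\pi/2)$. We use Lemma \ref{lm:shape} (iv) to compare different exponents.

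If $p\geq p_2$, then $g_p'(\theta)\leq g'_{p_2}(\alpha_1)<1$, contrary to \eqref{eq:exceptional}.

If $p_1\leq p\leq p_2$, then $g'_{p_1}(\alpha_3)<1$ shows that $\theta\in[\alpha_j,\alpha_{j+1}]$ for $j=1$ or $j=2$. Thus $\pi-k\alpha_{j+1}\leq\eps<\theta_c$, and the table gives
$$
g_p'(\theta)\leq g_{p_1}'(\alpha_j)<g'_{p_2}(\pi-k\alpha_{j+1})\leq g_p'(\pi-k\alpha_{j+1})\leq g_p'(\eps).
$$
This also contradicts \eqref{eq:exceptional}. We have thus excluded $k=2$ for $p\geq3$, $k=3$ for $p\geq7$, and $k=4$ for $p\geq13$.

It remains to exclude $k=3$ for $p\leq p_0:=5$ and $k=4$ for $p\leq p_0:=11$. We have
\begin{align*}
g_5'(51.5^\circ)&>1.15>\sec25.5^\circ,&g_5'(60^\circ)&>1.02,\\
g_{11}'(41.5^\circ)&>1.04>\sec14^\circ,&g_{11}'(45^\circ)&>1.01 .
\end{align*}
So $\log g'_{p_0}(t)-\log\sec(\pi-kt)$ is positive at both ends of $[\alpha_1,\pi/k]$. For the exponent $p_0$ this interval lies in $(\theta_c,\theta_0)$, and the function is concave on it by \eqref{eq:riccati} and Lemma \ref{lm:shape} (ii). Hence it is positive at $t=\theta$. Since $Q>0$, \eqref{eq:riccati} also gives $g'_p(\eps)\leq\sec\eps$. Therefore $g_p'(\theta)\geq g_{p_0}'(\theta)>\sec\eps\geq g'_p(\eps)$, a final contradiction.
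\end{proof}

\subsection{The minimizers and their number of sides}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p\leq1$, apply Theorem \ref{thm:needle} with $\phi(t)=-t^p$. Now let $p\in[3,5]\cup[7,11]\cup[13,\infty)$. By Theorem \ref{thm:partition},
$$
V:=\max_{N\geq2}Ng(\pi/N)=\pi+\max_{\mathcal S}\mathcal G .
$$

\textit{The inequality.} Lemma \ref{lm:pairing} and \eqref{eq:Psi} give $E_w(\Gamma)\leq2V$ for polygons with the origin in their interior. By approximation and translation, the same holds for every convex curve. Scale $\Gamma$ so that $\bar r=1$. Then \eqref{eq:scale} gives $|\Gamma|/\bar r\leq2V$, which is \eqref{eq:main} by \eqref{eq:cN}.

\smallskip
\textit{The case of equality.} Suppose $E_w(\Gamma)=2V$. Then $0\in K$, and we approximate $\Gamma$ by polygons with the origin in their interior. Apply Lemma \ref{lm:pairing} to these polygons and order the intervals by decreasing angle. Along a subsequence, the angles converge to a maximizer of $\mathcal G$, which consists of $N$ angles $\pi/N$.

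The total loss in \eqref{eq:Psi} tends to zero. By \eqref{eq:scale}, the mean radii of the first $N$ half-sides therefore tend to $1$. So the first $N$ intervals converge to one and the same interval $[h,R]$, with $h/R=\cos(\pi/N)$. Passing to the limit in Lemma \ref{lm:pairing}, we find that $B_h\subset K\subset B_R$. We also find $2N$ points in cyclic order on $\Gamma$ at which alternately $|x|=h$ and $|x|=R$.

At a point with $|x|=h$, the tangent line to $B_h$ supports $K$. Hence the angle at the origin between any two consecutive points is at least $\arccos(h/R)=\pi/N$. These $2N$ angles add up to $2\pi$, so all of them equal $\pi/N$. Thus $K$ contains the vertices of a regular $N$-gon and is supported by its sides. So $\Gamma$ is this polygon.

\smallskip
\textit{The optimal $N$.} We have $Ng(\pi/N)=\pi e^{f(\pi/N)}$. By Lemma \ref{lm:shape} (i), this sequence first increases and then decreases, and every optimal $N$ satisfies $|N-\pi/\theta_*|<1$. By Lemma \ref{lm:shape} (iv), $g(\frac\pi{N+1})/g(\frac\pi N)$ is strictly increasing in $p$. So the optimal $N$ increases with $p$. It skips no value, because at most two consecutive integers are optimal at once and $g$ depends continuously on $p$.

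The bound $\pi/N\leq\theta_0$ and the table give $N\geq3,4,5$ for $p\geq3,7,13$, respectively. On the other hand, for $(N,p)=(3,5),(4,11),(5,18)$, the numbers $Ng(\frac\pi N)$ and $(N+1)g(\frac\pi{N+1})$ compare as
$$
3.4401>3.4013,\qquad3.2881>3.2826,\qquad3.2346>3.2325 .
$$
This determines $N$ in the stated ranges.

Finally, by \eqref{eq:dawson}, $pf\to H(\sigma)$ as $p\to\infty$ with $\sigma$ fixed. By H\"older's inequality $H$ is strictly concave, and it attains its maximum at a point $\sigma_*\approx3.49$. Lemma \ref{lm:shape} (i) then gives $p\theta_*^2/2\to\sigma_*$. Hence $N/\sqrt p\to\pi/\sqrt{2\sigma_*}\approx1.19$.
\end{proof}

\begin{Remark}\label{rem:gap}
Theorem \ref{thm:partition} is false for some of the excluded exponents. For $p=6$, one angle $0.15$ and three angles $(\pi-0.15)/3$ give $\sum g(\theta_i)=3.382\ldots$, while the best equal partition gives $4g(\pi/4)=3.380\ldots$ This does not produce a better curve. The corresponding short interval $[h_i,R_i]$ lies strictly inside the others, and the pairing step of Lemma \ref{lm:pairing} then involves a strict loss. Closing the remaining gaps by this method would require keeping track of that loss.
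\end{Remark}

\end{document}
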